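\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\DeclareMathOperator{\df}{def}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Bi}{\textstyle\bigwedge^2}

\begin{document}
\title{Generic Rigidity and Global Rigidity of Linked Flats\\ down to the Middle Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that Maxwell's count characterizes the generic rigidity of bodies linked by bars in $\R^d$ whenever every body has dimension at least $(d-1)/2$. The theorems of Tay and Tanigawa cover bodies of dimensions $d$ and $d-2$. For $k$-dimensional bodies the count is thus sufficient if $d\le 2k+1$, and we show that it is not sufficient if $d\geq 2k+3$. Under the same hypothesis we obtain rank formulas for body-hinge frameworks with low-dimensional hinges and for bar-joint frameworks on clique blow-ups. We also give combinatorial characterizations of generic global rigidity in all three models.
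\end{abstract}

\section{Introduction}

A central question of rigidity theory is when generic rigidity can be decided by counting degrees of freedom. For bar-joint frameworks in the plane, Maxwell's necessary counting condition is sufficient, by the theorem of Pollaczek-Geiringer~\cite{PG} and Laman~\cite{Laman}. In dimension three it is not, and the expected answer has a much more involved form (see~\cite{CJT,JJV}).

Counting works in every dimension if the joints are replaced by large enough bodies. Tay proved this for $d$-dimensional bodies linked by bars in $\R^d$~\cite{Tay84}, and later for $(d-2)$-dimensional bodies, called rods~\cite{Tay89,Tay91}. Tay~\cite{Tay89} and Whiteley~\cite{Whiteley} proved it for bodies joined along $(d-2)$-dimensional hinges. Tanigawa~\cite{Tanigawa} treated bodies and rods together. Following Lov\'asz and Yemini~\cite{LY}, he showed that shrinking a body to a rod acts on the rigidity matroid as a variant of Dilworth truncation, and he presented this as a step from bodies towards joints. More recently, Stokes and Vermant~\cite{SV} formulated Maxwell's count for general group actions, and Vermant~\cite{Vermant} proved its sufficiency for a class of actions with one-dimensional stabilizers. In all of these theorems the group fixing a body has dimension at most one. To our knowledge, no characterization has been published for bodies of codimension three or more.

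In this paper we determine, up to one borderline case, how far the bodies can be shrunk. A {\em flat-bar framework} in $\R^d$ has a rigid $k_v$-dimensional flat for each vertex $v$ of a graph, and a bar for each edge. We prove that, if $2k_v+1\geq d$ for all $v$, then a set $I$ of generic bars is independent if and only if
\[
|F|\le \sum_{v\in V(F)}\left[\binom{d+1}{2}-\binom{d-k_v}{2}\right]-\binom{d+1}{2}
\qquad\text{for every nonempty } F\subseteq I
\]
(Theorem~\ref{thm:main}). For bodies of one dimension $k$, Maxwell's count is therefore sufficient when $d\le 2k+1$. It fails whenever $d\geq 2k+3$ (Theorem~\ref{thm:sharp}). This settles every $k$ when $d$ is odd, and all but one $k$ when $d$ is even. We do not settle the case $d=2k+2$ with $k\geq1$; for $k=0$ it is Laman's theorem. The result also extends the Tay--Whiteley theorem to hinges of dimension at least $(d-1)/2$, shared by any number of bodies (Corollary~\ref{cor:hinge}). It further gives the generic $d$-dimensional bar-joint rank of every graph obtained by blowing up vertices to cliques of size between $(d+1)/2$ and $d+1$ (Corollary~\ref{cor:blowup}).

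Our second main result concerns global rigidity. For these blow-ups and for body-hinge frameworks, rigidity is equivalent to a family of partition inequalities. We prove that generic global rigidity holds exactly when these inequalities are strict (Theorem~\ref{thm:global}), and deduce a characterization for flat-bar frameworks (Corollary~\ref{cor:globalbar}). Such characterizations were given by Connelly, Jord\'an and Whiteley~\cite{CJW} for $d$-dimensional bodies, and by Jord\'an, Kir\'aly and Tanigawa~\cite{JKT} for $(d-2)$-dimensional hinges joining two bodies each.

Shrinking a body to codimension $b$ restricts the forces acting on it to a subspace of codimension $\binom b2$. For $b=2$ this is a hyperplane, and it can be moved off any given nonzero vector. Truncation by generic subspaces of higher codimension is also understood~\cite{RW}. For $b\geq 3$, however, our subspaces are far from generic: there are fixed spaces of forces to which none of them is transversal (see Subsection~\ref{sub:bivectors}). The failure is caused by bivectors of low rank. We therefore prove a stronger, nonlinear statement, which bounds the dimension of the variety of stresses with prescribed ranks on the edges (Theorem~\ref{thm:stress}). The bound depends linearly on a point of the count polytope, so the induction may pass to a vertex of that polytope at every step. The same bound produces stresses of full rank, and these are the key to global rigidity.

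Section~\ref{sec:pre} collects the tools. Section~\ref{sec:flat} proves the characterization for flat-bar frameworks and gives the counterexamples. Section~\ref{sec:hinge} treats body-hinge frameworks and blow-ups, and Section~\ref{sec:global} treats global rigidity.

We end this section with notation. Throughout, $d\geq 2$, $n=d+1$, $D=\binom n2$ and $W=\R^n$. A point $p\in\R^d$ has homogeneous coordinates $\hat p=(p,1)\in W$. Graphs are finite and loopless, and may have parallel edges. For an edge set $F$, we write $V(F)$ for the set of its end vertices, and $x(F)=\sum_{e\in F}x_e$.

\section{Preliminaries}
\label{sec:pre}

\subsection{Submodular functions and generic matroids}
\label{sub:submodular}

Let $f:2^E\to\mathbb Z$ be monotone, submodular, and nonnegative on nonempty sets. Its Dilworth truncation is
\[
\hat f(F)=\min\Big\{\sum_i f(F_i): \{F_1,\dots,F_m\}\text{ is a partition of $F$ into nonempty sets}\Big\}.
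\]
Put $P(f)=\{x\in\R^E: x(F)\le f(F)\text{ for all nonempty }F\subseteq E\}$. We use three standard facts (see~\cite[Chapters 44 and 48]{Schrijver}). First, replacing the negative entries of $x\in P(f)$ by zero gives a point of $P(f)$. Second,
\begin{equation}
\label{eq:max}
\max\{x(E):x\in P(f)\}=\hat f(E).
\end{equation}
Third, the sets $I$ such that $|F|\le f(F)$ for all nonempty $F\subseteq I$ are the independent sets of a matroid ${\cal M}_f$, with rank function
\begin{equation}
\label{eq:rank}
r_f(F)=\min_{F_0\subseteq F}\{|F_0|+\hat f(F\setminus F_0)\}.
\end{equation}

The next theorem passes from subspaces to vectors.

\begin{theorem}[Lov\'asz~\cite{Lovasz}]
\label{thm:lovasz}
Let $L_e$ $(e\in E)$ be subspaces of a real vector space, and let $y_e\in L_e$. Suppose that, whenever $y_e$ lies in the span of some of the other $y_{e'}$, the whole of $L_e$ lies in that span. Then, for $F\subseteq E$, the family $(y_e)_{e\in F}$ has rank
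$\min_{F_0\subseteq F}\{|F_0|+\dim\sum_{e\in F\setminus F_0}L_e\}$.
\end{theorem}

\subsection{Dimensions of varieties}
\label{sub:varieties}

Varieties are complex, quasi-projective and possibly reducible, and $\dim\emptyset=-\infty$. When counting dimensions we complexify $W$ without changing notation. A property holds for a {\em general} point of an irreducible variety if it holds on a nonempty Zariski open set. The real points of a product of Grassmannians are Zariski dense, so general subspaces can be taken to be real.

A {\em cone} is a nonempty closed subvariety of a vector space that is invariant under scaling. In a closed algebraic family of cones the dimension is upper semicontinuous, as one sees by projectivizing. Over an irreducible base, an upper bound for one member of the family therefore holds for a general member.

\begin{lemma}
\label{lem:cone}
If $Y$ is a cone and $\pi$ is a linear map, then $\dim Y\le\dim\overline{\pi(Y)}+\dim(Y\cap\ker\pi)$.
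\end{lemma}
\begin{proof}
Every irreducible component of $Y$ contains $0$. Apply the theorem on fiber dimensions to each component at $0$.
\end{proof}

\begin{theorem}[Kleiman~\cite{Kleiman}]
\label{thm:kleiman}
Let $GL(W)$ act transitively on a variety $O$. Let $Z\subseteq O$ be a subvariety of codimension at least $c$, and let $\pi:Y\to O$ be a morphism. Then $\dim\pi^{-1}(\gamma Z)\le\dim Y-c$ for general $\gamma\in GL(W)$.
\end{theorem}

\subsection{Bivectors}
\label{sub:bivectors}

For a subspace $U\subseteq W$ of codimension $b$, let $A(U)=U\wedge W$. This is the kernel of $\Bi W\to\Bi(W/U)$, so it has codimension $\binom b2$. A basis adapted to two subspaces $U,U'$ shows that
\begin{equation}
\label{eq:pair}
A(U)+A(U')=\Bi W\quad\text{and}\quad A(U)\cap A(U')=U\wedge U'\qquad\text{if }U+U'=W.
\end{equation}
For $b\ge3$, a general $A(U)$ need not be transversal to a given subspace. For example, it imposes only $b-1$ conditions on the $(n-1)$-dimensional space $y\wedge W$, where $0\neq y\in W$. Lemma~\ref{lem:truncation} below is our substitute for transversality.

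Let $\bar r=\lfloor n/2\rfloor$. For $0\le r\le\bar r$, let $O_r\subseteq\Bi W$ be the set of bivectors of rank $2r$. It is an orbit of $GL(W)$ of codimension $\binom{n-2r}{2}$, and its closure is $\overline{O_r}=O_0\cup\dots\cup O_r$. Define
\[
\varphi(r)=\frac{\dim O_r}{D}=1-\frac{(n-2r)(n-2r-1)}{n(n-1)}.
\]
The function $\varphi$ increases strictly from $\varphi(0)=0$ to $\varphi(\bar r)=1$.

\begin{lemma}
\label{lem:truncation}
Let $b\le n/2$, and let $\pi:Y\to O_r$ be a morphism. For a general subspace $U\subseteq W$ of codimension $b$,
\[
\dim\{y\in Y:\pi(y)\in A(U)\}\le\dim Y-\binom b2\varphi(r).
\]
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:kleiman}, it suffices to show that the codimension $c$ of $O_r\cap A(U)$ in $O_r$ is at least $\binom b2\varphi(r)$.

Regard $s\in O_r$ as an alternating form on $W^*$. Then $s\in A(U)$ if and only if the $b$-dimensional space $N=U^\perp$ is isotropic for $s$. The group $GL(W)$ is transitive on $O_r$ and on $Gr(b,W^*)$. Counting the pairs $(s,N)$ in two ways therefore shows that $c$ is also the codimension in $Gr(b,W^*)$ of the subspaces that are isotropic for a fixed $s$.

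Such an $N$ maps to an isotropic subspace of the $2r$-dimensional symplectic space $W^*/\ker s$. Let $i\le\min\{r,b\}$ be the dimension of this image. The subspaces $N$ with an $i$-dimensional image form a locus of codimension $(b-i)(2r-i)$, if there are any. Within this locus, the image is isotropic on a subvariety of codimension $\binom i2$. Put $c_i=(b-i)(2r-i)+\binom i2$. For $i<\min\{r,b\}$ we have $c_i-c_{i+1}=(b-i-1)+2(r-i)>0$. Hence $c\geq c_{\min\{r,b\}}$.

If $r\geq b-1$, this gives $c\geq\binom b2$. If $r\le b-2$, it gives
\[
c\geq\binom b2-\binom{b-r}{2}=\binom b2\left[1-\Big(1-\frac rb\Big)\Big(1-\frac r{b-1}\Big)\right].
\]
Since $2b\le n$, we have $0\le 1-\frac rb\le1-\frac{2r}n$ and $0\le1-\frac r{b-1}\le1-\frac{2r}{n-1}$. The bracket is therefore at least $\varphi(r)$.
\end{proof}

\section{Flat-bar Frameworks}
\label{sec:flat}

\subsection{Count matroids}

From now on, each vertex $v$ of a graph $G=(V,E)$ carries a {\em dimension} $k_v\in\{0,\dots,d\}$. We put
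\[
a_v=k_v+1,\qquad h_v=\binom{d-k_v}{2},\qquad D_v=D-h_v=da_v-\binom{a_v}{2}.
\]
Thus $D_v$ is the number of degrees of freedom of a $k_v$-dimensional body. We call $G$ {\em thick} if $2k_v+1\geq d$ for all $v$, or equivalently if $d-k_v\le n/2$ for all $v$. In a thick graph,
\begin{equation}
\label{eq:thick}
a_u+a_v\geq n\qquad\text{and}\qquad D_v>\tfrac34D\qquad\text{for all }u,v\in V.
\end{equation}
The function
\[
f(F)=\sum_{v\in V(F)}D_v-D\qquad(F\subseteq E)
\]
is then monotone, submodular, and positive on nonempty sets. For an edge $e=uv$ we have $f(e)=D-h_u-h_v$. We write $P(G)$ for $P(f)$, and ${\cal M}_f(G)$ for the induced matroid. This is a count matroid, and its rank can be computed in polynomial time~\cite[Section 13.5]{Frank}.

\subsection{Generic flat-bar matroids}

Assume $|V|\geq2$. A {\em flat-bar framework} on $G$ assigns to each vertex $v$ a set $P_v$ of $a_v$ affinely independent points in $\R^d$. The body at $v$ is their affine span, and $U_v\subseteq W$ denotes the span of their homogeneous coordinates. To each edge $e=uv$ the framework assigns a bar, with ends $p_{e,u}$ and $p_{e,v}$ on the two bodies. The parameters of the framework are the points of the sets $P_v$, together with the affine coordinates of the bar ends with respect to these points. The words ``almost all'' refer to these parameters.

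As usual, an infinitesimal isometry of $\R^d$ is identified with a functional $m$ on $\Bi W$. The velocity $\dot p$ of a point $p$ is given by $\dot p\cdot g=m(\hat p\wedge(g,0))$ for $g\in\R^d$. The induced motion of the body at $v$ corresponds to the restriction of $m$ to $A(U_v)$. An {\em infinitesimal motion} of the framework is thus a family of functionals $m_v\in A(U_v)^*$ with
\begin{equation}
\label{eq:bar}
m_u(\hat p_{e,u}\wedge\hat p_{e,v})=m_v(\hat p_{e,u}\wedge\hat p_{e,v})\qquad(e=uv\in E).
\end{equation}
It is {\em trivial} if all $m_v$ are restrictions of one functional. The framework is {\em infinitesimally rigid} if all its infinitesimal motions are trivial. The {\em flat-bar matroid} is the matroid on $E$ defined by the linear equations~(\ref{eq:bar}).

\begin{theorem}
\label{thm:main}
Let $G$ be a thick graph. For almost all flat-bar frameworks on $G$, the flat-bar matroid is ${\cal M}_f(G)$. In particular, they are minimally infinitesimally rigid if and only if
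\begin{itemize}
\item $|E|=\sum_{v\in V}D_v-D$;
\item $|F|\le\sum_{v\in V(F)}D_v-D$ for every nonempty $F\subseteq E$.
\end{itemize}
\end{theorem}

As in~\cite{Tanigawa}, we first let each edge stand for all possible bars between its two bodies. Fix an orientation of $G$, and let $U=(U_v)_{v\in V}$ be a family of subspaces with $\dim U_v=a_v$. A {\em stress} of $(G,U)$ is a family $s=(s_e)_{e\in E}$ of bivectors such that
\begin{itemize}
\item $s_e\in A(U_u)\cap A(U_v)$ for each edge $e=uv$;
\item at each vertex, the sum of $s_e$ over the entering edges equals the sum over the leaving edges.
\end{itemize}
Let $S(G,U)$ be the space of stresses. Reversing an edge only changes a sign, so the orientation is immaterial. For $r\in\{0,\dots,\bar r\}^E$, define the cone
\[
S_r(G,U)=\{s\in S(G,U): s_e\in\overline{O_{r_e}}\text{ for all }e\in E\}.
\]
The following bound is the core of the paper. It is proved in the next subsection.

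\begin{theorem}
\label{thm:stress}
Let $G$ be a thick graph, let $x\in P(G)$, and let $r\in\{0,\dots,\bar r\}^E$. For general $U$,
\begin{equation}
\label{eq:bound}
\dim S_r(G,U)\le\sum_{e\in E}(f(e)-x_e)\,\varphi(r_e).
\end{equation}
\end{theorem}

For $e=uv$, let $L_e\subseteq\bigoplus_{w\in V}A(U_w)$ consist of the vectors with entry $\alpha$ at $u$, entry $-\alpha$ at $v$, and zero elsewhere, where $\alpha\in A(U_u)\cap A(U_v)$.

\begin{corollary}
\label{cor:poly}
If $G$ is thick and $U$ is general, then $\dim\sum_{e\in F}L_e=\hat f(F)$ for all $F\subseteq E$, and $\dim S(G,U)=\sum_{e\in E}f(e)-\hat f(E)$.
\end{corollary}
\begin{proof}
By~(\ref{eq:thick}), any two of the $U_v$ span $W$. By~(\ref{eq:pair}), $\dim L_e=f(e)$. For nonempty $F$, the space $\sum_{e\in F}L_e$ lies in the kernel of the surjective summation map $\bigoplus_{v\in V(F)}A(U_v)\to\Bi W$. Its dimension is therefore at most $f(F)$. Applying this to the parts of a partition gives the upper bound $\hat f(F)$.

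For the lower bound we may assume $F=E$. The space $S(G,U)$ is the kernel of $\bigoplus_eL_e\to\sum_eL_e$. By~(\ref{eq:max}) and Theorem~\ref{thm:stress} with all $r_e=\bar r$, it has dimension at most $\sum_ef(e)-\hat f(E)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For almost all choices of the sets $P_v$, the family $U$ is general. Fix such a choice. The equation~(\ref{eq:bar}) of a bar is represented by a vector $y_e\in L_e$. By~(\ref{eq:pair}), the vectors of all possible bars between the two bodies span $L_e$.

Almost all choices of the bars maximize the ranks of all subfamilies of $(y_e)$ simultaneously. Such a choice satisfies the hypothesis of Theorem~\ref{thm:lovasz}, since otherwise moving one bar would increase one of these ranks. By that theorem and Corollary~\ref{cor:poly}, the rank function of the flat-bar matroid is~(\ref{eq:rank}). Finally, the trivial motions form a space of dimension $D$ by~(\ref{eq:pair}), so infinitesimal rigidity means that the rank is $\sum_vD_v-D$.
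\end{proof}

\subsection{Proof of Theorem~\ref{thm:stress}}

\begin{proof}
We use induction on the pair (cyclomatic number of $G$, $|E|$), ordered lexicographically. Isolated vertices are ignored, and the case $E=\emptyset$ is trivial. By semicontinuity, it suffices to find one $U$ satisfying~(\ref{eq:bound}).

The right side of~(\ref{eq:bound}) is an affine function of $x$, nonincreasing in each coordinate. We may therefore assume first that $x\geq0$, and then that $x$ is a vertex of the polytope $P(G)\cap\R_{\geq0}^E$. Put $t_e=f(e)-x_e\geq0$. Call a nonempty set $F\subseteq E$ {\em tight} if $x(F)=f(F)$.

\subsubsection{Case of an edge with $x_e=0$}

Let $e=uv$. For $\rho\le r_e$, two applications of Lemma~\ref{lem:truncation} give
\[
\dim\big(O_\rho\cap A(U_u)\cap A(U_v)\big)\le(D-h_u-h_v)\varphi(\rho)\le t_e\varphi(r_e).
\]
So the image of $S_r(G,U)$ under $s\mapsto s_e$ has dimension at most $t_e\varphi(r_e)$. The fiber over $0$ is $S_r(G-e,U)$. Lemma~\ref{lem:cone} and induction for $G-e$ give~(\ref{eq:bound}).

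In the remaining cases we assume that $x_e>0$ for all $e$. Then
\begin{equation}
\label{eq:separate}
\text{for any two edges $e\neq e'$, some tight set contains exactly one of them.}
\end{equation}
Otherwise we could shift a small amount of $x$ between $e$ and $e'$ in either direction, and $x$ would not be a vertex. A tight set that contains an edge also contains every edge parallel to it, because $x>0$. Hence $G$ is simple.

\subsubsection{Case of a vertex of degree at most two}

If $e$ is the only edge at some vertex, then $s_e=0$ in every stress, and we apply induction to $G-e$.

Suppose that $v$ has degree two. Orient its edges as $e_1=uv$ and $e_2=vw$; here $u\neq w$. Let $G'$ be obtained from $G-v$ by adding a new edge $e_0=uw$. It has the same cyclomatic number as $G$ and fewer edges. Define $x'$ on $G'$ by
\[
x'_{e_0}=x_{e_1}+x_{e_2}-D_v,\qquad x'_e=x_e\quad(e\neq e_0).
\]
If $e_0\in F\subseteq E(G')$ and $F^+=F-e_0+e_1+e_2$, then $x'(F)=x(F^+)-D_v\le f(F^+)-D_v=f(F)$. Thus $x'\in P(G')$. Moreover,
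\[
f(e_0)-x'_{e_0}=t_{e_1}+t_{e_2}+h_v.
\]

Fix a general family $U'$ on $V-v$. For $\rho\le\min\{r_{e_1},r_{e_2}\}$, let $Y_\rho$ be the variety of stresses of $(G',U')$ with $s_{e_0}\in O_\rho$ and with $s_e\in\overline{O_{r_e}}$ on all other edges. By induction,
\[
\dim Y_\rho\le\sum_{e\in E\setminus\{e_1,e_2\}}t_e\varphi(r_e)+(t_{e_1}+t_{e_2}+h_v)\varphi(\rho).
\]
Every stress of $G$ has $s_{e_1}=s_{e_2}$. Hence $S_r(G,U)$ is identified with the union of the finitely many varieties $\{s\in Y_\rho:s_{e_0}\in A(U_v)\}$. The variety $Y_\rho$ does not depend on $U_v$. By Lemma~\ref{lem:truncation}, for general $U_v$ the condition $s_{e_0}\in A(U_v)$ lowers its dimension by at least $h_v\varphi(\rho)$. Since $\varphi$ is increasing, (\ref{eq:bound}) follows.

\subsubsection{Case of minimum degree at least three}

By~(\ref{eq:thick}),
\[
\sum_{e\in E}f(e)=\sum_{v\in V}\deg(v)\Big(D_v-\frac D2\Big)\geq\sum_{v\in V}D_v=f(E)+D.
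\]
So $\sum_et_e\geq D$. Since $t_e<f(e)\le D$ for each $e$, at least two edges have $t_e>0$. By~(\ref{eq:separate}), there is a tight set $F\neq E$ that contains an edge with $t_e>0$.

The graph $G_1=(V(F),F)$ is connected, since splitting it into two vertex-disjoint parts would give $x(F)\le f(F)-D$. It also contains a cycle. Indeed, if it were a forest, then
\[
f(F)-\sum_{e\in F}f(e)=D(|F|-1)-\sum_{v\in V(F)}D_v(\deg_{G_1}(v)-1)\geq D(|V(F)|-|F|-1)\geq0,
\]
and hence $x(F)<\sum_{e\in F}f(e)\le f(F)$.

We now replace $F$ by a star, as in the simplification operation of~\cite{Tanigawa}. Delete $F$ from $G$, add a vertex $z$ with $k_z=d$ and $U_z=W$, and add an edge from each $v\in V(F)$ to $z$. The resulting graph $G_2$ is thick. Its cyclomatic number is smaller than that of $G$, because a connected subgraph with a cycle has been replaced by a tree. On the old edges put $x'=x$ and $r'=r$. On the new edges put $x'_{vz}=f(vz)=D_v$ and $r'_{vz}=\bar r$.

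We claim that $x'\in P(G_2)$. Only sets containing new edges need checking. Let $F'$ consist of a set $F''\subseteq E\setminus F$ and the edges from $X$ to $z$, where $\emptyset\neq X\subseteq V(F)$. Since $F$ is tight,
\[
x(F'')\le f(F\cup F'')-f(F)=\sum_{v\in V(F'')\setminus V(F)}D_v.
\]
As $D_z=D$, this gives $x'(F')\le\sum_{v\in V(F'')\cup X}D_v=f(F')$, proving the claim.

Define a linear map $\pi:S(G,U)\to S(G_2,U)$ by keeping $s_e$ for $e\notin F$, and giving $vz$ the net outflow of $s$ from $v$ along $F$. This outflow lies in $A(U_v)$, and the outflows sum to zero, so $\pi(s)$ is a stress. The map $\pi$ sends $S_r(G,U)$ into $S_{r'}(G_2,U)$, and $S_r(G,U)\cap\ker\pi=S_r(G_1,U)$. Induction applies to both $G_1$ and $G_2$, and the new edges contribute zero to the bound for $G_2$. Lemma~\ref{lem:cone} yields
\[
\dim S_r(G,U)\le\sum_{e\in E\setminus F}t_e\varphi(r_e)+\sum_{e\in F}t_e\varphi(r_e),
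\]
which is~(\ref{eq:bound}).
\end{proof}

\subsection{Bodies of lower dimension}

Let all bodies have dimension $k$, with no thickness assumption, and put $a=k+1$. The homogeneous coordinates of $t$ general bodies span a subspace of dimension $\min\{at,n\}$. Subtracting the trivial motions shows that the bars among these bodies have rank at most
\[
M(t)=t\left[D-\binom{d-k}{2}\right]-D+\psi(t),\qquad\text{where }\psi(t)=\binom{\max\{n-at,0\}}{2}.
\]
For $at\le n$ this equals $\binom t2a^2$. We say that $G$ satisfies {\em Maxwell's count} if $|E|=M(|V|)$ and $|F|\le M(|V(F)|)$ for all $F\subseteq E$. For $d\le2k+1$ this is the condition of Theorem~\ref{thm:main}. The following construction extends the classical double banana.

\begin{theorem}
\label{thm:sharp}
If $d\geq2k+3$, there is a graph satisfying Maxwell's count on which almost all flat-bar frameworks are flexible.
\end{theorem}
\begin{proof}
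Put $j=\lfloor(d-1)/a\rfloor\geq2$, $\beta=n-ja$ and $\varepsilon=\binom\beta2=\psi(j)$. Then $2\le\beta\le a+1$ and $\varepsilon\le a^2$. The second difference $\Delta(t)=\psi(t)-2\psi(t+1)+\psi(t+2)$ equals $a^2$ for $t\le j-2$, equals $\varepsilon$ for $t=j$, and vanishes for $t>j$. Also
\[
\Delta(j-1)=\binom{\beta+a}2-2\varepsilon\geq\binom{2\beta-1}2-2\varepsilon\geq\varepsilon.
\]
Summing second differences gives
\begin{equation}
\label{eq:convex}
M(t_1)+M(t_2)-M(i)+\varepsilon\le M(t_1+t_2-i)\qquad(0\le i\le j,\ \ t_1,t_2>i).
\end{equation}

Take $J\subset V_1$ with $|J|=j$ and $|V_1|=j+n$. Join every pair in $V_1$ by $a^2$ general bars, and let $K$ be the set of bars inside $J$. The set $K$ is independent, because the $ja$ points defining the bodies in $J$ form a simplex. The bars outside $K$ already give an infinitesimally rigid framework, because the bodies outside $J$ are completely joined, span $\R^d$, and are completely joined to those in $J$.

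Choose a base $E_1$ disjoint from $K$, and a set $E_1'\subseteq E_1$ such that $K\cup E_1'$ is a base. Let $E_2$ consist of $E_1'$ and $\varepsilon$ further edges of $E_1$; this is possible since $|E_1\setminus E_1'|=|K|\geq a^2$. Place $E_2$ on a copy $V_2$ of $V_1$ with $V_1\cap V_2=J$, and let $G=(V_1\cup V_2,E_1\cup E_2)$. Then $|E|=2M(j+n)-M(j)+\varepsilon=M(|V|)$.

Let $F\subseteq E$. If $F$ lies in $E_1$ or in $E_2$, then it is independent. Otherwise put $i=|V(F)\cap J|$ and $t_l=|V(F)\cap V_l|>i$ for $l=1,2$. We have $|F\cap E_1|\le M(t_1)$. Since $K\cup E_1'$ is independent, we also have $|F\cap E_2|\le M(t_2)-M(i)+\varepsilon$. By~(\ref{eq:convex}), $G$ satisfies Maxwell's count. However, $ja\le d-1$, so the bodies in $J$ lie in a $(d-2)$-dimensional flat. The part on $V_2$ can rotate about this flat.
\end{proof}

\section{Identified Body-hinge Frameworks and Blow-ups}
\label{sec:hinge}

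Let $G$ be thick and have no isolated vertices. For a partition ${\cal Q}=\{E_1,\dots,E_m\}$ of $E$, let $m_v$ be the number of parts that span $v$, and put
\[
\df({\cal Q})=f(E)-\sum_if(E_i)=D(m-1)-\sum_{v\in V}D_v(m_v-1).
\]
Call ${\cal Q}$ {\em admissible} if $m_v=1$ whenever $k_v=d$. Merging two parts that share a $d$-dimensional vertex does not decrease $\df({\cal Q})$. Hence
\begin{equation}
\label{eq:def}
f(E)-\hat f(E)=\max\{\df({\cal Q}):{\cal Q}\text{ is admissible}\}.
\end{equation}
By Corollary~\ref{cor:poly}, this is the dimension of the space of infinitesimal motions, modulo trivial ones, when adjacent bodies are linked by all possible bars. By~(\ref{eq:pair}), such a link forces the two bodies to move as one.

An {\em identified body-hinge framework} is described by a simple bipartite graph $G=(B,H;E)$. Each vertex of $B$ is a $d$-dimensional body. Each $v\in H$ is a hinge, that is, a flat of dimension $k_v<d$, and the motions of all bodies adjacent to $v$ must agree on this flat. This is the situation just described, and the admissible partitions of $E$ correspond to the partitions of $B$. We obtain the following.

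\begin{corollary}
\label{cor:hinge}
Let $G=(B,H;E)$ have no isolated vertices, and let every hinge have dimension at least $(d-1)/2$. For almost all positions of the hinges, the number of internal degrees of freedom is
\[
\max\Big\{D(m-1)-\sum_{v\in H}D_v(m_v-1)\Big\}.
\]
The maximum is over all partitions $\{B_1,\dots,B_m\}$ of $B$, and $m_v$ is the number of parts adjacent to $v$.
\end{corollary}

Suppose that each hinge joins two bodies, and replace each hinge $v$ by $D_v$ parallel edges between them. By the Tutte--Nash-Williams theorem, rigidity is then equivalent to the existence of $D$ edge-disjoint spanning trees on $B$. For $k_v=d-2$ this is the Tay--Whiteley theorem.

We next turn to bar-joint frameworks. For a simple graph $G$, the {\em blow-up} $G^\sharp$ has a clique $P_v$ on $a_v$ vertices for each $v\in V$, and all edges between $P_u$ and $P_v$ for each $uv\in E$. A realization $p$ of $G^\sharp$ in $\R^d$ is {\em generic} if its coordinates are algebraically independent over $\mathbb Q$.

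\begin{corollary}
\label{cor:blowup}
Let $G$ be a simple thick graph without isolated vertices. The rank of $G^\sharp$ in the generic $d$-dimensional rigidity matroid is $\sum_v\binom{a_v}2+\hat f(E)$. In particular, $G^\sharp$ is generically rigid in $\R^d$ if and only if $\df({\cal Q})\le0$ for every admissible partition ${\cal Q}$.
\end{corollary}
\begin{proof}
Each $P_v$ is realized as a simplex. Its edges are independent, and its space of infinitesimal motions is $A(U_v)^*$. By~(\ref{eq:pair}), the bars between $P_u$ and $P_v$ span $L_{uv}$. Now apply Corollary~\ref{cor:poly} and~(\ref{eq:def}).
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:sharp} leave one case open.

\begin{problem}
Is Maxwell's count sufficient for $k$-dimensional bodies in $\R^{2k+2}$ when $k\geq1$?
\end{problem}

In this case both Lemma~\ref{lem:truncation} and the inequality $D_v\ge\frac34D$ fail, so a further idea is needed.

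\section{Global Rigidity}
\label{sec:global}

A bar-joint framework is {\em globally rigid} if every realization in $\R^d$ with the same edge lengths is congruent to it. An {\em equilibrium stress} of a realization $p$ is an edge weighting $\omega$ with $\sum_y\omega_{xy}(p_y-p_x)=0$ at every vertex $x$. Its {\em stress matrix} is the Laplacian with weights $\omega$. We use the following known results.

\begin{theorem}
\label{thm:known}
Let $p$ be a generic realization of a graph in $\R^d$.
\begin{description}
\item[(i)] {\rm(Connelly~\cite{Connelly})} If a realization $q$ in $\R^d$ has the same edge lengths as $p$, then every equilibrium stress of $p$ is an equilibrium stress of $q$.
\item[(ii)] {\rm(Gortler, Healy and Thurston~\cite{GHT})} If $p$ is globally rigid, then so is every generic realization. If moreover there are at least $d+2$ vertices, then some stress matrix of $p$ has a kernel of dimension $d+1$.
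\end{description}
\end{theorem}

Our second main result should be compared with Corollary~\ref{cor:blowup}.

\begin{theorem}
\label{thm:global}
Let $G$ be a connected simple thick graph with $|V|\geq2$. Then $G^\sharp$ is generically globally rigid in $\R^d$ if and only if $\df({\cal Q})<0$ for every admissible partition ${\cal Q}$ of $E$ with at least two parts.
\end{theorem}

The proof needs a stress that determines the relative position of two bodies at a hinge. Call $\sigma\in A(U)$ {\em full for $U$} if there is no proper subspace $U'$ of $W$ with $U\subseteq U'$ and $\sigma\in\Bi U'$. Isometries of $\R^d$ act linearly on $W$, and hence on $\Bi W$.

\begin{lemma}
\label{lem:fix}
Let $U$ be the homogeneous span of a flat in $\R^d$, and let $\sigma$ be full for $U$. An isometry $T$ that fixes the flat pointwise and fixes $\sigma$ is the identity.
\end{lemma}
\begin{proof}
Write $W=U\oplus N$, where $N$ consists of the vectors $(g,0)$ with $g$ orthogonal to the flat. Then $T$ is the identity on $U$ and preserves $N$. Write $\sigma=\sigma_0+\sum_iu_i\wedge g_i$, where $\sigma_0\in\Bi U$, the $u_i$ form a basis of $U$, and $g_i\in N$. The equation $T\sigma=\sigma$ gives $Tg_i=g_i$ for all $i$. Since $\sigma$ is full, the $g_i$ span $N$.
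\end{proof}

\begin{lemma}
\label{lem:full}
Let $G=(B,H;E)$ be a thick bipartite graph with $k_z=d$ for all $z\in B$, and let $U$ be real and general. If $S(G,U)\neq0$, then there are a vertex $v\in H$ and a real stress that is nonzero on exactly two edges at $v$, and whose values on these edges are full for $U_v$.
\end{lemma}
\begin{proof}
Replace $G$ by a minimal subgraph that has a nonzero stress for general $U$, and put $c=\dim S(G,U)$. Every nonzero stress is now nonzero on every edge. Hence $c\le D$, and all degrees are at least two. In particular, $|B|\le\frac12\sum_{v\in H}\deg(v)$. By Corollary~\ref{cor:poly},
\[
c\geq\sum_ef(e)-f(E)\geq D+\sum_{v\in H}\Big[\deg(v)\Big(D_v-\frac D2\Big)-D_v\Big].
\]
By~(\ref{eq:thick}), the bracket is positive when $\deg(v)\geq3$. So some $v\in H$ has degree two. Let $e$ be an edge at $v$. We show that the stresses for which $s_e$ is not full form a variety of dimension less than $c$. This suffices, because the real stresses are Zariski dense in the complex ones.

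Put $x_e=f(e)-c$, and $x_{e'}=f(e')$ for $e'\neq e$. Proper subgraphs have no nonzero stress, so Corollary~\ref{cor:poly} shows that $x\in P(G)$. By Theorem~\ref{thm:stress}, the stresses with $s_e\notin O_{\bar r}$ form a variety of dimension at most $c\,\varphi(\bar r-1)<c$.

Let $Z(U_v)$ be the set of elements of $O_{\bar r}\cap A(U_v)$ that are not full. An element of $A(U_v)$ is full exactly when its image in $A(U_v)/\Bi U_v=U_v\otimes(W/U_v)$ has rank $n-a_v$. Since $a_v\geq n-a_v$, this is a nonempty open condition. Thus $Z(U_v)$ has codimension at least $h_v+1$ in $O_{\bar r}$.

Let $S'$ be the stress space obtained by replacing $U_v$ with $W$. Since $v$ has degree two, $S(G,U)=\{s\in S':s_e\in A(U_v)\}$, and so $\dim S'\le c+h_v$. The space $S'$ does not depend on $U_v$. By Theorem~\ref{thm:kleiman}, for general $U_v$ the variety $\{s\in S':s_e\in Z(U_v)\}$ has dimension at most $c-1$. The stresses with $s_e$ not full vary in a closed family of cones (or are absent, if $k_v=d$), so the resulting bound holds for general $U$.
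\end{proof}

We also use some elementary statics. A {\em load} on a finite set of points $p_x$ is a family of vectors $g_x\in\R^d$, and its {\em resultant} is $\sum_x\hat p_x\wedge(g_x,0)$. An edge weighting $\omega$ {\em resolves} the load $g_x=\sum_y\omega_{xy}(p_y-p_x)$, and this load always has resultant zero. Conversely, a complete graph on points in general position is infinitesimally rigid, so it resolves every load with resultant zero. The resultants of the loads on $P_v$ are exactly the elements of $A(U_v)$.

\begin{proof}[Proof of Theorem~\ref{thm:global}]
For $F\subseteq E$, write $X(F)=\bigcup_{v\in V(F)}P_v$. Choose a generic realization $p$ of $G^\sharp$ whose family $U$ is general for each of the finitely many graphs that can arise below. By Theorem~\ref{thm:known}(ii), it suffices to consider this $p$.

\medskip
{\em Sufficiency.} Let $q$ have the same edge lengths as $p$. For each $e\in E$, the set $X(e)$ is a clique with at least $d+1$ vertices. So a unique isometry carries $p$ to $q$ on $X(e)$. Partition $E$ into sets $E_1,\dots,E_m$ according to this isometry, and let $T_1,\dots,T_m$ be the distinct isometries. The partition is admissible, because a $d$-dimensional simplex determines the isometry. We must show that $m=1$.

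Let $G^*$ be the bipartite graph with classes $\{z_1,\dots,z_m\}$ and $V$, in which $z_i$ has dimension $d$ and has an edge directed to each vertex of $V(E_i)$. We claim that every real stress $s$ of $(G^*,U)$ satisfies
\begin{equation}
\label{eq:transport}
\sum_{i:\,v\in V(E_i)}T_i\,s_{z_iv}=0\qquad(v\in V).
\end{equation}
Choose a load $g^i$ on $X(E_i)$ whose restriction to each $P_v$ has resultant $s_{z_iv}$. By equilibrium at $z_i$, the load $g^i$ has resultant zero. It is therefore resolved by a weighting $\omega^i$ of the complete graph on $X(E_i)$. By equilibrium at $v$, the load $\sum_ig^i|_{P_v}$ is resolved by a weighting $\omega^v$ of the complete graph on $P_v$. Thus $\sum_i\omega^i-\sum_v\omega^v$ is an equilibrium stress of $p$ on the union of the complete graphs on the sets $X(E_i)$.

The realizations $p$ and $q$ have the same edge lengths on this union. By Theorem~\ref{thm:known}(i), the same weighting is an equilibrium stress of $q$. At $q$, the weighting $\omega^i$ resolves the image of $g^i$ under the linear part of $T_i$, and the restriction of this load to $P_v$ has resultant $T_is_{z_iv}$. The load resolved by $\omega^v$ at $q$ has resultant zero. This proves~(\ref{eq:transport}).

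Suppose that $S(G^*,U)\neq0$. Lemma~\ref{lem:full} and~(\ref{eq:transport}) give indices $i\neq j$, a vertex $v\in V(E_i)\cap V(E_j)$, and a bivector $\sigma$ that is full for $U_v$, such that $T_i\sigma=T_j\sigma$. The isometries $T_i$ and $T_j$ agree on the body at $v$. By Lemma~\ref{lem:fix} they are equal, a contradiction. Hence $S(G^*,U)=0$.

For any stress of $G$, the net outflows from the vertices along the sets $E_i$ form a stress of $G^*$, so they vanish. Every stress of $G$ therefore restricts to a stress on each $E_i$. By Corollary~\ref{cor:poly}, $\hat f(E)=\sum_i\hat f(E_i)$. By~(\ref{eq:def}), we can refine each $E_i$ by an admissible partition attaining $\hat f(E_i)$. This gives an admissible partition ${\cal Q}$ of $E$ with at least $m$ parts and with $\df({\cal Q})=f(E)-\hat f(E)\geq0$. The hypothesis forces $m=1$.

\medskip
{\em Necessity.} Suppose that some admissible partition with at least two parts has $\df\geq0$. The partition with one part has $\df=0$. So the maximum in~(\ref{eq:def}) is attained by an admissible ${\cal Q}=\{E_1,\dots,E_m\}$ with $m\geq2$. Then $\hat f(E)=\sum_i\hat f(E_i)$. Also $|V|\geq3$, so $G^\sharp$ has at least $d+2$ vertices.

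Let $K$ be the set of edges inside the cliques $P_v$. Modulo the rows of $K$ in the rigidity matrix, the row spaces coming from $E_1,\dots,E_m$ form a direct sum, by Corollary~\ref{cor:poly}. Let $\omega$ be an equilibrium stress of $p$. Its part on the bars coming from $E_i$ can then be completed, by weights on $K$, to an equilibrium stress $\omega^i$. The simplices $P_v$ are disjoint and carry no equilibrium stress. Hence $\omega^i$ is supported inside $X(E_i)$, and $\omega=\sum_i\omega^i$.

The kernel of every stress matrix therefore contains each function that is an affine function of $p$ on every $X(E_i)$. Since each $X(E_i)$ affinely spans $\R^d$, these functions form a space of dimension at least
\[
nm-\sum_va_v(m_v-1).
\]
As $G$ is connected, some vertex has $m_v\geq2$. Each such vertex has $b=d-k_v\geq1$, and so $\frac{a_v}n=1-\frac bn<1-\frac{b(b-1)}{n(n-1)}=\frac{D_v}D$. With $\df({\cal Q})\geq0$, this gives $\sum_va_v(m_v-1)<n(m-1)$. Every stress matrix thus has a kernel of dimension greater than $d+1$. By Theorem~\ref{thm:known}(ii), $p$ is not globally rigid.
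\end{proof}

The blow-up of a body-hinge graph is a bar-joint model of the body-hinge framework. Theorem~\ref{thm:global} therefore shows that, in the setting of Corollary~\ref{cor:hinge}, generic global rigidity is equivalent to
\[
\sum_{v\in H}D_v(m_v-1)>D(m-1)\qquad\text{for every partition of $B$ into $m\geq2$ parts.}
\]

Finally we return to bars. A flat-bar framework is {\em globally rigid} if every isometric placement of its bodies that preserves the bar lengths is induced by one isometry of $\R^d$. The necessity of the last condition below follows the argument of Hendrickson~\cite{Hendrickson}.

\begin{corollary}
\label{cor:globalbar}
Let $G$ be a connected thick graph with $N=\sum_va_v\geq d+2$, and let $G_0$ be its underlying simple graph. Suppose that $G_0$ satisfies the condition of Theorem~\ref{thm:global} and that ${\cal M}_f(G)$ has no coloop. Then almost all flat-bar frameworks on $G$ are globally rigid. Otherwise, almost none is.
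\end{corollary}
\begin{proof}
Let $p\in\R^{dN}$ list the points of the sets $P_v$, and let $\lambda_e$ list the affine coordinates of the ends of the bar $e$. For fixed $\lambda$, each squared bar length is a linear function of the squared edge lengths of $G_0^\sharp$. So global rigidity of $G_0^\sharp$ is necessary. The equality $r_f(E)=f(E)$ is also necessary, since otherwise almost all frameworks have a continuous flex. This equality follows from the stated conditions too. Indeed, a minimizing set $F_0$ in~(\ref{eq:rank}) consists of coloops, and $\hat f(E)=f(E)$ when $G_0^\sharp$ is rigid. We may thus assume that $G_0^\sharp$ is globally rigid and that $r_f(E)=f(E)$.

Let $I$ be an independent set of size $f(E)-\delta$, where $\delta\in\{0,1\}$. Let $\Phi_I$ send $q\in\R^{dN}$ to the squared lengths of the simplex edges and of the bars in $I$. By Theorem~\ref{thm:main} and Sard's theorem, for almost all $(p,\lambda)$ the value $\Phi_I(p)$ is regular. The differential then has rank $dN-D-\delta$ on the whole fiber. At a configuration lying in a hyperplane, the rank is at most $(d-1)N-\binom d2\le dN-D-2$. So every configuration in the fiber spans $\R^d$, and the isometry group acts on the fiber freely and properly. The graph $(V,I)$ is connected, since by~(\ref{eq:thick}) two components would have more than $\frac32D>D+1$ independent motions. The fiber modulo isometries is therefore a compact manifold of dimension $\delta$.

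Suppose that there is no coloop, and let $e=uv\in E$. Take a base $I$ avoiding $e$. The fiber of $\Phi_I$ has finitely many congruence classes, and they do not depend on $\lambda_e$. If one of them differs from $p$ in a distance between $P_u$ and $P_v$, then for almost all $\lambda_e$ it also differs from $p$ in the length of $e$. This holds for each $e$. For almost all frameworks, every placement preserving the bar lengths thus preserves all edge lengths of $G_0^\sharp$, and is congruent to $p$.

Suppose instead that $e$ is a coloop, and take a base $I$ of $E-e$, so that $\delta=1$. The component of $p$ in the fiber modulo isometries is a circle. The differentials of the lengths of the bars in $E-e$ lie in the row space of $d\Phi_I$ at every regular point, so these lengths are constant on the circle. The length of $e$ has nonzero derivative at $p$. It therefore takes the same value at a second point of the circle, and the framework is not globally rigid.
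\end{proof}

\end{document}
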